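# The Exact Value of Feedback in Decentralized Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study decentralized binary hypothesis testing in which each of many sensors sends $r$ messages, from a $D$-ary alphabet, to a fusion center that remembers them all. A theorem of Tay asserts that for $r=2$, feedback does not improve the Bayesian error exponent. We disprove this, using six observation values, one-bit messages and a single broadcast bit. We then determine the optimal Bayesian exponent for every $r$, both when the sensors speak in rounds and when they are polled in an adaptive order. The formulas need no assumptions on the distributions or on the set of allowed quantizers. Feedback can at most double the exponent. For two messages, the best possible factor is $1+\cos(\pi/(D+1))$, up to an additive $\log 2$. Under the Neyman-Pearson formulation, none of these forms of feedback helps when the Kullback-Leibler divergence is finite, and this condition cannot be dropped.

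## I. Introduction

In decentralized detection [1], sensors compress their observations and a fusion center chooses a hypothesis from the compressed data. If the sensors transmit more than once, the fusion center can tell them between transmissions what it has heard. We ask how much this improves the exponential rate at which the error probability decays with the number of sensors.

For two hypotheses and a fusion center with full memory, the answer in the literature is that it makes no difference. In particular, Tay [2, Theorems 3 and 4] states that the two-message architectures with full or restricted feedback have the same Bayesian exponent as the parallel configuration; see also [3]. We show that this statement is incorrect, and we replace it with exact formulas.

### A. Related Literature

Tsitsiklis [4] found the optimal exponents of the parallel configuration. Shalaby and Papamarcou [5] treated two-message feedback under the Neyman-Pearson formulation, and [6] treated the daisy chain. Both left the Bayesian question open. Tay [2] addressed that question, and also extended the Neyman-Pearson result to full feedback under an exponential moment condition. The only gain found in [2] is for a fusion center with limited memory. Our counterexample borrows the pair of mirror-image quantizers used in Example 1 of that paper.

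If each sensor finishes speaking before the next one begins, the problem is one of adaptive channel discrimination. Hayashi [7] proved, under regularity conditions, that adaptation then improves none of the Stein, Chernoff and Hoeffding exponents; see also [8], [9]. Kazemi, Pensia and Jog [10] showed that such sequential interaction reduces the sample complexity by at most a constant factor. These results do not cover architectures that return to a sensor after hearing from others. Hirche [11, Theorem VI.1] studied interleaved strategies for finite classical superchannels and found no gain in the Stein exponent. We know of no earlier correction of the Bayesian result of [2].

Several of our tools are borrowed. The product structure of transcripts and its use with the Hellinger affinity are standard in communication complexity [12]. Stabilizing a minimizer by a quadratic term comes from online convex optimization [13]. The class $\mathcal C$ in the Appendix is, after a change of variable, the class of quasi-concave functions of interpolation theory [14].

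### B. Summary and Contributions

1. We give a **counterexample** to [2, Theorem 3] and to the restricted feedback part of [2, Theorem 4]. It satisfies all the assumptions of that paper (Theorem 1).

2. We determine the Bayesian exponent of the **full feedback** architecture with any number of rounds (Theorem 2). With two rounds, one $D$-ary broadcast symbol is as good as full feedback (Corollary 1).

3. We determine the Bayesian exponent of the **polling** architecture, in which the fusion center also chooses who speaks next (Theorem 3). Polling can be strictly better than full feedback.

4. We bound the **size of the gain**, with optimal coefficients (Theorem 4).

5. For finite message alphabets, we extend the **Neyman-Pearson** results of [2] to polling with any number of messages, and weaken the exponential moment condition to a first moment (Theorem 5). An example shows that the conclusion can fail without it.

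Section II sets up the model. Sections III and IV treat full feedback and polling, and Section V lists what remains open. Two facts about functions of one variable are proved in the Appendix.

## II. Problem Formulation

Under hypothesis $H_j$, $j=0,1$, the observations $X_1,\dots,X_n$ are i.i.d. with law $\mathbb P_j$ on a measurable space $\mathcal X$. Messages lie in a finite set $\mathcal T$ with $D\ge2$ elements. The set $\Gamma$ of allowed quantizers is any nonempty set of measurable maps $\mathcal X\to\mathcal T$. Each sensor sends $r$ messages, each obtained by applying a member of $\Gamma$ to its observation. The fusion center bases its decision $Y_f$ on the *transcript*, that is, on all the messages.

### A. Feedback Architectures

Let $\Gamma_r$ be the set of maps $\mathcal X\to\mathcal T^r$ formed by applying $r$ members of $\Gamma$ in turn, each chosen according to the preceding outputs.

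(a) **Parallel.** Each sensor uses a fixed member of $\Gamma_r$.

(b) **Sequential feedback.** Sensor $k$ uses a member of $\Gamma_r$ that depends on the messages of sensors $1,\dots,k-1$.

(c) **Full feedback.** There are $r$ rounds. In each round every sensor sends one message, with a quantizer that depends on all the messages of earlier rounds.

(d) **Restricted feedback.** Here $r=2$. The second quantizer of sensor $k$ depends on its own first message and on a function $W_k$ of the other first messages. The alphabet of $W_k$ does not grow with $n$.

(e) **Polling.** There are $rn$ steps. At each step the fusion center uses all earlier messages to select a quantizer and a sensor that has a message left.

Polling contains all the other architectures. When $r=2$ and $\Gamma$ consists of all measurable maps, we have $\Gamma_2=\Gamma^2$, and (a), (c) and (d) are exactly the architectures of [2].

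Fix positive priors $\pi_0,\pi_1$, and let $P_e^*(n)$ be the infimum of the error probability. We write $\mathcal E_p$, $\mathcal E_{sf}$, $\mathcal E_f$, $\mathcal E_{rf}$ and $\mathcal E_{poll}$ for $\limsup_n n^{-1}\log P_e^*(n)$ in the five architectures. These exponents lie in $[-\infty,0]$, and smaller is better.

### B. Preliminaries

Given a partial transcript, the *cell* $A_k$ of sensor $k$ is the set of observations consistent with the messages it has sent. Every choice of sensor and quantizer is determined by earlier messages. By induction, the transcript therefore occurs exactly when $X_k\in A_k$ for all $k$, and its probability is $\prod_k\mathbb P_j(A_k)$.

For $s\in(0,1)$, a measurable set $A$, and a function $f$ of sets, define

$$\varphi_s(A)=(1-s)\log\mathbb P_0(A)+s\log\mathbb P_1(A),\qquad (Sf)(A)=\inf_{\delta\in\Gamma}\log\sum_{z\in\mathcal T}e^{f(A\cap\delta^{-1}(z))}.$$

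The value $-\infty$ is allowed. We call the sets $A\cap\delta^{-1}(z)$ the *children* of $A$. Hölder's inequality gives

$$\log\sum_z e^{\varphi_s(A\cap\delta^{-1}(z))}\le\varphi_s(A)\le0. \tag{1}$$

For a given strategy, sum over complete transcripts $\tau$ to define

$$R=\sum_\tau\min\{\mathbb P_0(\tau),\mathbb P_1(\tau)\}=\sum_\tau\ \inf_{0<s<1}\exp\sum_k\varphi_s(A_k(\tau)). \tag{2}$$

The best fusion rule has error probability between $\min(\pi_0,\pi_1)R$ and $R$. It therefore suffices to study $R_n^*$, the infimum of $R$ over the strategies of the architecture in question.

For $\epsilon\in(0,1/2)$, let $I_\epsilon=[\epsilon,1-\epsilon]$, and define $R^\epsilon$ by restricting $s$ to $I_\epsilon$ in (2). By Hölder's inequality,

$$R^\epsilon=\sum_\tau\big(\min_j\mathbb P_j(\tau)\big)^{1-\epsilon}\big(\max_j\mathbb P_j(\tau)\big)^{\epsilon}\le2^\epsilon R^{1-\epsilon}. \tag{3}$$

The parallel exponent is

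$$\mathcal E_p=\inf_{0<s<1}\ \inf_{\xi\in\Gamma_r}\log\sum_{u\in\mathcal T^r}e^{\varphi_s(\xi^{-1}(u))}=\inf_{0<s<1}(S^r\varphi_s)(\mathcal X). \tag{4}$$

This is proved in [4] under moment conditions. Corollary 2 below confirms it in general.

## III. Full Feedback Architectures

### A. A Counterexample

**Theorem 1.** Let $r=D=2$ and $\mathcal X=\{0,\dots,5\}$, and let $\Gamma$ consist of all maps. For $x\in(0,1)$, let

$$\mathbb P_0(i)=x^i/N,\qquad \mathbb P_1(i)=x^{5-i}/N,\qquad N=(1+x^3)(1+x+x^2).$$

Then

$$\mathcal E_p\ge\log\frac{x^2}{N},\qquad \mathcal E_f\le\mathcal E_{rf}\le\log\frac{2(2+x)x^{13/6}}{N}.$$

In particular, $\mathcal E_{rf}<\mathcal E_p$ for $x\le10^{-4}$, and $\liminf_{x\to0}\mathcal E_{rf}/\mathcal E_p\ge13/12$.

*Proof.* A member of $\Gamma_2$ partitions $\mathcal X$ into at most four cells. A cell with least element $i$ and greatest element $j$ satisfies $e^{\varphi_s}\ge x^{(1-s)i+s(5-j)}/N$. By (4), it suffices to find a cell with $(1-s)i+s(5-j)\le2$. By symmetry, assume $s\le1/2$.

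If $s\le2/5$, take the cell containing $0$. If some cell has $i\le2$ and $j>i$, take it, since $(1-s)i+s(4-i)=4s+i(1-2s)\le2$. In the remaining case, $s>2/5$ and the partition is $\{0\},\{1\},\{2\},\{3,4,5\}$. The last cell then gives $3(1-s)<2$.

For the second bound, write $X_k=3Y_k+B_k$ with $Y_k\in\{0,1\}$ and $B_k\in\{0,1,2\}$. Under either hypothesis, $Y_k$ and $B_k$ are independent. Each sensor first sends $Y_k$. The fusion center broadcasts $W=1$ if more than half of these bits are $1$, and $W=0$ otherwise. Sensor $k$ then sends

$$Z_k=\mathbf 1_{\{B_k\ge1\}}\ \text{ if }W=1,\qquad Z_k=\mathbf 1_{\{B_k=2\}}\ \text{ if }W=0.$$

In (2), take $s=1/3$ when $W=1$ and $s=2/3$ when $W=0$. We have $\mathbb P_1(y_1^n)\ge\mathbb P_0(y_1^n)$ in the first case and the reverse inequality in the second. In both cases, therefore,

$$\mathbb P_0(y_1^n)^{1-s}\mathbb P_1(y_1^n)^s\le\sqrt{\mathbb P_0(y_1^n)\mathbb P_1(y_1^n)}.$$

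In both cases, the second quantizer $\delta$ satisfies

$$\sum_z\mathbb P_0(\delta=z)^{1-s}\mathbb P_1(\delta=z)^s=\frac{x^{2/3}+(1+x)x^{2/3}}{1+x+x^2}.$$

Summing over the second messages and then over the first gives

$$R\le\left(\frac{2x^{3/2}}{1+x^3}\cdot\frac{(2+x)x^{2/3}}{1+x+x^2}\right)^n.$$

This is a restricted feedback strategy: a three-valued $W_k$ can tell sensor $k$ whether the other bits force $W=0$, force $W=1$, or make $W=Y_k$. Finally, $2(2+x)x^{1/6}<0.87$ for $x\le10^{-4}$. ∎

The faulty step in [2] is Lemma 4(ii). It bounds the second derivative of the log moment generating function $\psi_n$ of the transcript's log-likelihood ratio by $O(n)$ at the minimizer $s_n$. Its proof bounds $e^{\psi_n(s_n)}$ below by a constant, whereas this quantity is exponentially small. The rest of the argument there shows that our strategy must have $\psi_n''(s_n)$ of order at least $n^2$.

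### B. The Optimal Exponent

Define sets of functions by

$$\mathcal K_0=\{\varphi_s:0<s<1\},\qquad \mathcal K_j=\operatorname{conv}\{Sf:f\in\mathcal K_{j-1}\},$$

where conv denotes the set of finite convex combinations with positive weights. Define $\mathcal K_j^\epsilon\subset\mathcal K_j$ in the same way, starting from $s\in I_\epsilon$. All these sets are convex, because $\varphi_s$ is affine in $s$. By (1) and induction, each $f\in\mathcal K_j$ satisfies $f\le\varphi_s\le0$ for some $s$.

The following lemma takes the place of moment assumptions.

**Lemma 1.** For $f\in\mathcal K_j^\epsilon$, write $\hat f=j\log D-f\ge0$.

(i) We have $\hat g\ge\epsilon\hat f$ for all $f,g\in\mathcal K_j^\epsilon$.

(ii) For each $\theta\in(0,1)$, there is a finite set $\mathcal N\subset\mathcal K_j^\epsilon$ such that every $f\in\mathcal K_j^\epsilon$ satisfies $\hat g\ge\theta\hat f$ for some $g\in\mathcal N$.

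*Proof.* We have $\hat\varphi_t\ge\min\{t/s,(1-t)/(1-s)\}\hat\varphi_s$, which gives both claims for $j=0$.

Suppose that $\hat g\ge\theta\hat f$ at level $j$, so that $g\le\theta f+(1-\theta)j\log D$. For any $D$ sets $A_z$, Hölder's inequality gives

$$\sum_z e^{g(A_z)}\le D^{(1-\theta)(j+1)}\Big(\sum_z e^{f(A_z)}\Big)^\theta.$$

Hence $\widehat{Sg}\ge\theta\,\widehat{Sf}$ at level $j+1$. Taking convex combinations proves (i) by induction.

For (ii), let $g_1,\dots,g_m$ serve at level $j$ with parameter $\sqrt\theta$. Every $f\in\mathcal K_{j+1}^\epsilon$ then satisfies $\sum_i\lambda_i\widehat{Sg_i}\ge\sqrt\theta\hat f$ for some probability vector $\lambda$. By compactness of the simplex, there is a finite set of strictly positive probability vectors that contains, for each $\lambda$, some $\lambda'\ge\sqrt\theta\lambda$. The corresponding functions $\sum_i\lambda_i'Sg_i$ form the required set. ∎

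**Theorem 2.** For arbitrary $\mathbb P_0$, $\mathbb P_1$, $\Gamma$ and $r$, the full feedback architecture satisfies

$$\mathcal E_f=\lim_{n\to\infty}\frac1n\log R_n^*=\inf_{f\in\mathcal K_r}f(\mathcal X).$$

Moreover, $R_n^*\le e^{n\mathcal E_f}$ for every $n$.

*Proof.* Let $V_0(A_1^n)=\inf_s\exp\sum_k\varphi_s(A_k)$, and let

$$V_j(A_1^n)=\inf_{\delta_1,\dots,\delta_n\in\Gamma}\ \sum_{z_1^n}V_{j-1}(A_{1,z_1},\dots,A_{n,z_n}),\qquad A_{k,z}=A_k\cap\delta_k^{-1}(z). \tag{5}$$

By (2), $R_n^*=V_r(\mathcal X,\dots,\mathcal X)$.

If $V_{j-1}\le\exp\sum_kf(A_k)$ for all cells, then (5) gives $V_j\le\exp\sum_k(Sf)(A_k)$. A weighted geometric mean of upper bounds is again an upper bound. Thus $V_j\le\exp\sum_kf(A_k)$ for every $f\in\mathcal K_j$, which proves the upper bound.

For the lower bound, fix $\epsilon$ and define $V_j^\epsilon$ in the same way with $s\in I_\epsilon$. Call a set $A$ *$(j,K)$-bounded* if $f(A)\ge-K$ for all $f\in\mathcal K_j^\epsilon$. We claim that for all $j$, $K<\infty$ and $\eta>0$,

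$$\log V_j^\epsilon(A_1^n)\ge\inf_{f\in\mathcal K_j^\epsilon}\sum_kf(A_k)-\eta n \tag{6}$$

holds for all large $n$, uniformly over $(j,K)$-bounded cells. This is immediate for $j=0$. Assume it for $j-1$, and fix $(j,K)$-bounded cells $A_k$ and quantizers $\delta_k$.

*Step 1: discarding small children.* Choose $K'$ with $D^je^{-\epsilon K'}\le(1-e^{-\eta})e^{-K}$. Let $\mathcal T_k$ be the set of $z$ for which $A_{k,z}$ is $(j-1,K')$-bounded, and let $g\in\mathcal K_{j-1}^\epsilon$. By Lemma 1(i), $e^{g(A_{k,z})}\le D^{j-1}e^{-\epsilon K'}$ for $z\notin\mathcal T_k$. The sum over all $z$ is at least $e^{(Sg)(A_k)}\ge e^{-K}$. Therefore

$$\log\sum_{z\in\mathcal T_k}e^{g(A_{k,z})}\ge(Sg)(A_k)-\eta. \tag{7}$$

*Step 2: passing to finitely many functions.* Choose $\theta<1$ with $(1/\theta-1)(K'+j\log D)\le\eta$, and take $g_1,\dots,g_m$ from Lemma 1(ii) at level $j-1$. For each $f\in\mathcal K_{j-1}^\epsilon$, there is an $i$ such that $f\ge g_i-\eta$ on all $(j-1,K')$-bounded sets. By the induction hypothesis, for large $n$ the sum in (5), with $V^\epsilon_{j-1}$ in place of $V_{j-1}$, is at least $e^{-2\eta n}\Sigma$, where

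$$\Sigma=\sum_{z_1^n\in\prod_k\mathcal T_k}\exp\Big(\min_i\sum_kg_i(A_{k,z_k})\Big).$$

*Step 3: changing measure.* Let $g$ minimize

$$F(g)=\sum_k\log\sum_{z\in\mathcal T_k}e^{g(A_{k,z})}$$

over the convex hull of $g_1,\dots,g_m$. Let $Z_k\in\mathcal T_k$ be independent, with probabilities proportional to $e^{g(A_{k,z})}$, and put $M_i=\sum_k(g_i-g)(A_{k,Z_k})$.

The mean of $M_i$ is the derivative of $F$ at $g$ in the direction $g_i-g$, so it is nonnegative. Its variance is at most $nK'^2$. Hence $\mathbb E\min_iM_i\ge-mK'\sqrt n$, and Jensen's inequality gives

$$\Sigma=e^{F(g)}\,\mathbb E\big[e^{\min_iM_i}\big]\ge\exp\big(F(g)-mK'\sqrt n\big).$$

By (7), $F(g)\ge\sum_k(Sg)(A_k)-\eta n$, and $Sg\in\mathcal K_j^\epsilon$. The constants $m$ and $K'$ do not depend on $n$, the cells or the quantizers. This proves (6) with $4\eta$ in place of $\eta$, and completes the induction.

Let $E=\inf_{f\in\mathcal K_r}f(\mathcal X)$, which we may assume is finite. Then $\mathcal X$ is $(r,|E|)$-bounded, so (6) and (3) give $\liminf n^{-1}\log R_n^*\ge E/(1-\epsilon)$. Let $\epsilon\to0$. ∎

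### C. Two Messages

For $\gamma\in\Gamma$ and $y\in\mathcal T$, let

$$g_{\gamma,y}(s)=\inf_{\delta\in\Gamma}\sum_z\mathbb P_0(\gamma=y,\delta=z)^{1-s}\,\mathbb P_1(\gamma=y,\delta=z)^s.$$

**Corollary 1.** For $r=2$,

$$\mathcal E_f=\mathcal E_{rf}=\inf_{\gamma\in\Gamma}\ \inf_{s_1,\dots,s_D\in(0,1)}\ \inf_\mu\ \log\sum_{y\in\mathcal T}\prod_{i=1}^Dg_{\gamma,y}(s_i)^{\mu_i}, \tag{8}$$

where $\mu$ ranges over positive probability vectors. This exponent is approached by strategies in which all sensors follow the same rule and the fusion center broadcasts one $D$-ary symbol.

*Proof.* Since $\log g_{\gamma,y}(s)=(S\varphi_s)(\gamma^{-1}(y))$, Theorem 2 gives (8) for $\mathcal E_f$, with an arbitrary finite number of points $s_i$.

Fix $\gamma$. By Proposition A.1, each $g_{\gamma,y}$ either vanishes identically, in which case we omit it, or is positive and continuous. The vectors $(\log g_{\gamma,y}(s))_y$ thus trace a curve in a space of dimension at most $D$. By the Fenchel-Eggleston theorem [15], every point in the convex hull of a connected subset of $\mathbb R^d$ is a convex combination of at most $d$ of its points. Hence $D$ points suffice.

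Now fix $\gamma$, $(s_i)$, $\mu$ and $\eta>0$. Choose $\delta_{i,y}$ so that the sum defining $g_{\gamma,y}(s_i)$ takes a value $h_{i,y}\le g_{\gamma,y}(s_i)+\eta$. Each sensor sends $Y_k=\gamma(X_k)$. The fusion center broadcasts an index $i$ that minimizes $\prod_kh_{i,Y_k}$, and sensor $k$ then uses $\delta_{i,Y_k}$. By (2),

$$R\le\sum_{y_1^n}\min_i\prod_kh_{i,y_k}\le\Big(\sum_y\prod_ih_{i,y}^{\mu_i}\Big)^n.$$

To realize this with restricted feedback, let $W_k$ list the broadcast index for each possible value of $Y_k$. This requires at most $D^D$ values. Let $\eta\to0$. ∎

The parallel exponent (4) is the case $s_1=\dots=s_D$ of (8). Feedback helps because the parameter $s$, and with it the second quantizer, can be chosen after the first messages are known.

## IV. Polling Architectures

### A. Bayesian Formulation

Define $U_0(A,s)=\varphi_s(A)$ and, for $j\ge1$,

$$\tilde U_j(A,s)=\inf_{\delta\in\Gamma}\log\sum_ze^{U_{j-1}(A\cap\delta^{-1}(z),\,s)},\qquad U_j(A,\cdot)=\operatorname{vex}\tilde U_j(A,\cdot),$$

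where vex denotes the largest convex minorant on $(0,1)$.

By (1) and induction, $\tilde U_j(A,\cdot)$ is an infimum of convex functions bounded above by $\varphi_s(A)\le0$. By Proposition A.1, it is either identically $-\infty$ or extends continuously to $[0,1]$. In the latter case, its convex envelope $U_j(A,\cdot)$ is continuous on $[0,1]$, agrees with it at $0$ and $1$, and is affine near every point where the two differ.

**Theorem 3.** For arbitrary $\mathbb P_0$, $\mathbb P_1$, $\Gamma$ and $r$, the polling architecture satisfies

$$\mathcal E_{poll}=\lim_{n\to\infty}\frac1n\log R_n^*=\inf_{0<s<1}U_r(\mathcal X,s).$$

Moreover, $R_n^*\le e^{n\mathcal E_{poll}}$ for every $n$.

*Proof.* A *state* lists the cell $A_k$ and the number $j_k$ of remaining messages of each sensor. Call sensor $k$ *active* if $j_k>0$.

*Upper bound.* Let $V$ be the infimum, over ways of continuing from a state, of the part of the sum (2) that extends this state. We show by induction on $\sum_kj_k$ that

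$$\log V\le\inf_sG(s),\qquad G(s)=\sum_kU_{j_k}(A_k,s).$$

Equality holds when no sensor is active. Otherwise, poll any active sensor $k$, apply the induction hypothesis to each outcome, and optimize the quantizer. For every $s$, this gives

$$\log V\le\tilde U_{j_k}(A_k,s)+\sum_{i\ne k}U_{j_i}(A_i,s). \tag{9}$$

If some term is identically $-\infty$, we are done. Otherwise (9) extends to $[0,1]$. Let $s^*$ be the smallest minimizer of $G$ on $[0,1]$. It suffices to find an active $k$ with $\tilde U_{j_k}(A_k,s^*)=U_{j_k}(A_k,s^*)$.

If $s^*\in\{0,1\}$, any active $k$ will do. If $s^*$ is interior and there is no such $k$, then every term of $G$ is affine near $s^*$. Thus $G$ is constant near $s^*$, contradicting the choice of $s^*$.

*Lower bound.* Let $E=\inf_sU_r(\mathcal X,s)$, which we may assume is finite. Fix $\epsilon$ and $\eta>0$. Put $K_r=|E|$, and choose $K_{j-1}\ge K_j$ successively so that

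$$De^{-\epsilon K_{j-1}}\le(1-e^{-\eta})e^{-K_j}.$$

Call a state *bounded* if $U_{j_k}(A_k,s)\ge-K_{j_k}$ for all $k$ and all $s\in I_\epsilon$. The initial state is bounded. By Proposition A.1, the functions $U_{j_k}(A_k,\cdot)$ of a bounded state are Lipschitz on $I_\epsilon$ with constant $L=K_0/\epsilon$. Define the potential

$$\Phi=\min_{s\in I_\epsilon}\Big\{\sqrt n\,s^2+\sum_kU_{j_k}(A_k,s)\Big\}.$$

Suppose that a strategy polls sensor $k$ with quantizer $\delta$ in a bounded state. Put $u_z(s)=U_{j_k-1}(A_k\cap\delta^{-1}(z),s)$, and let $\mathcal T'$ be the set of $z$ that lead to a bounded state. For $z\notin\mathcal T'$, Proposition A.1 gives $u_z\le-\epsilon K_{j_k-1}$ throughout $I_\epsilon$. As in (7), it follows that

$$u(s):=\log\sum_{z\in\mathcal T'}e^{u_z(s)}\ge U_{j_k}(A_k,s)-\eta,\qquad s\in I_\epsilon. \tag{10}$$

Let $Q(s)=\sqrt n\,s^2+\sum_{i\ne k}U_{j_i}(A_i,s)$, and let $s^*$ minimize $Q+u$ on $I_\epsilon$. The function $Q+u-\sqrt n\,s^2$ is convex, and $u_z-u$ is $2L$-Lipschitz for $z\in\mathcal T'$. For these $z$ and all $s\in I_\epsilon$, we therefore have

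$$(Q+u_z)(s)\ge(Q+u_z)(s^*)+\sqrt n(s-s^*)^2-2L|s-s^*|\ge(Q+u_z)(s^*)-\frac{L^2}{\sqrt n}.$$

Let $\Phi_z=\min_{I_\epsilon}(Q+u_z)$ be the potential after message $z$. Summing and using (10), we obtain

$$\sum_{z\in\mathcal T'}e^{\Phi_z}\ge\exp\big(\Phi-\eta-L^2/\sqrt n\big).$$

Initially $\Phi\ge nE$. At the end, $\Phi\le\sqrt n+\min_{s\in I_\epsilon}\sum_k\varphi_s(A_k)$. Iterating over the $rn$ steps shows that every strategy satisfies

$$\log R^\epsilon\ge nE-rn\eta-(rL^2+1)\sqrt n.$$

Apply (3), and let $n\to\infty$, $\eta\to0$ and $\epsilon\to0$, in that order. ∎

The proof of the sequential part of [2, Theorem 4] relies on [2, Theorem 3], but its conclusion is correct. Under regularity conditions, it also follows from [7].

**Corollary 2.** Formula (4) always holds, and $\mathcal E_{sf}=\mathcal E_p$.

*Proof.* Sequential feedback is a case of polling with one message, alphabet $\mathcal T^r$ and quantizer set $\Gamma_r$. A function and its convex envelope have the same infimum, so Theorem 3 bounds $\mathcal E_{sf}$ below by the right side of (4). By (2), parallel strategies with identical quantizers approach that value. ∎

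The order in which the sensors speak matters, even with two one-bit messages.

**Example 1.** Let $r=D=2$ and $\mathcal X=\{1,\dots,5\}$, and let $\Gamma$ consist of all maps. Let $\mathbb P_0=(1,x^4,x^7,x^{10},x^{12})/N$, where $0<x<1$ and $N$ normalizes, and let $\mathbb P_1$ be its reversal. We show that $\mathcal E_{poll}<\mathcal E_f$ for small $x$.

Splitting $\{2,3,4\}$ into $\{2,3\}$ and $\{4\}$ gives $e^{\tilde U_1(\{2,3,4\},2/3)}\le(2+x^3)x^6/N$. By symmetry, the same bound holds at $s=1/3$, so it holds for $U_1$ at $s=1/2$. Also, $e^{U_1(\{1,5\},1/2)}\le2x^6/N$. Hence $\mathcal E_{poll}\le\log(5x^6/N)$.

For full feedback, write $e^{(S\varphi_s)(A)}=x^{c_A(s)}/N$, and let $A$ and $A^c$ be the cells of the first quantizer. Up to symmetry, there are three cases.

- If $A$ contains $1$, $5$ and a third letter, every split of $A$ leaves $1$ or $5$ together with another letter. Hence $c_A\le\max_s\min\{10s,12(1-s)\}=60/11$.
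- If $A=\{1,5\}$, then $c_A\le6-12|s-\frac12|$ and $c_{A^c}\le\frac{11}2+3|s-\frac12|$. Hence $(c_A+4c_{A^c})/5\le5.6$.
- If $1\in A$, $5\notin A$ and $|A|\ge3$, then $c_A\le\min\{12s,\max(10s,4+3s,7-3s)\}\le10s+\frac{14}{15}$, and $c_{A^c}\le12(1-s)$. Hence $(6c_A+5c_{A^c})/11<5.97$.

The sum in (8) is at least any weighted geometric mean of its terms. Therefore $\mathcal E_f\ge\log(x^{5.97}/N)$.

### B. The Size of the Gain

Let $\kappa_m=1+\cos(\pi/(m+1))$. Thus $\kappa_2=3/2$, and $\kappa_m$ increases to $2$.

**Theorem 4.**

(i) For every $r$, we have $|\mathcal E_{poll}|\le2|\mathcal E_p|$.

(ii) For $r=2$, we have $|\mathcal E_{poll}|\le\min\{\kappa_D|\mathcal E_p|+\log2,\ \kappa_{D+1}|\mathcal E_p|\}$.

(iii) For $r=2$, every $D\ge2$ and every $\lambda>0$, there is a problem with finite $\mathcal X$ and $\Gamma$ in which $|\mathcal E_p|\le\lambda+\log D$ and $|\mathcal E_{rf}|\ge\kappa_D\lambda$.

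Consequently, neither the coefficient $2$ in (i) nor the coefficient $\kappa_D$ in (ii) can be lowered, even for restricted feedback.

*Proof.* (i) Consider the sum, over partial transcripts of a given length, of $\exp\sum_k(S^{j_k}\varphi_{1/2})(A_k)$. By the definition of $S$, it does not decrease with the length. With (4) and the Cauchy-Schwarz inequality, this gives

$$e^{n\mathcal E_p}\le\sum_\tau\sqrt{\mathbb P_0(\tau)\mathbb P_1(\tau)}\le\sqrt{2R}.$$

(ii) We may assume that $\mathcal E_p$ is finite. Fix $\gamma\in\Gamma$ and $\sigma\in(0,1)$. Put $A_y=\gamma^{-1}(y)$, omitting those $y$ for which $\tilde U_1(A_y,\cdot)\equiv-\infty$, and put $M=\sum_ye^{U_1(A_y,\sigma)}$. By Theorem 3, $\mathcal E_{poll}=\inf_{\gamma,\sigma}\log M$. By (4) and continuity,

$$e^{\mathcal E_p}\le\sum_ye^{\tilde U_1(A_y,s)}\quad\text{for all }s\in[0,1].$$

Let $p_y=\max_j\mathbb P_j(A_y)$, so that $\sum_yp_y\le2$. By (1) and Proposition A.1, the functions $\log p_y-\tilde U_1(A_y,\cdot)$ belong to $\mathcal C$. With $\kappa=\kappa_D$, Proposition A.2 provides a single $s$ such that, for all $y$,

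$$\tilde U_1(A_y,s)\le(1-1/\kappa)\log p_y+U_1(A_y,\sigma)/\kappa.$$

Hölder's inequality gives $e^{\mathcal E_p}\le2^{1-1/\kappa}M^{1/\kappa}$, which proves the first bound.

For the second bound, take $\kappa=\kappa_{D+1}$. Apply Proposition A.2 to the functions $\varphi_s(A_y)-\tilde U_1(A_y,s)$ together with $\min\{s/\sigma,(1-s)/(1-\sigma)\}$. The last function forces $s=\sigma/\kappa+(1-1/\kappa)t$ for some $t\in[0,1]$. Since $\varphi_s$ is affine in $s$, the others give

$$\tilde U_1(A_y,s)\le(1-1/\kappa)\varphi_t(A_y)+U_1(A_y,\sigma)/\kappa.$$

As $\sum_ye^{\varphi_t(A_y)}\le1$, Hölder's inequality now gives $e^{\mathcal E_p}\le M^{1/\kappa}$.

(iii) Put $v_y=\sin(\pi y/(D+1))$. For $y=1,\dots,D$, put $a_y=1+v_{y-1}/v_y$ and $b_y=1+v_{y+1}/v_y$. Then

$$a_y+b_y=2\kappa_D,\qquad a_1=b_D=1,\qquad 1/b_y+1/a_{y+1}=1\quad(y<D).$$

Let $X=(Y,B)$, where $Y$ is uniform on $\{1,\dots,D\}$ and $B\in\{0,1,*\}$. Given $Y=y$, let $B=*$ with probability $e^{-\lambda a_y}$ under $H_0$ and $e^{-\lambda b_y}$ under $H_1$. Otherwise, let $B=j$ under $H_j$. Let $\Gamma$ consist of $Y$, $\mathbf 1_{\{B=0\}}$ and $\mathbf 1_{\{B=1\}}$, with the indicator values relabeled as elements of $\mathcal T=\{1,\dots,D\}$.

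For $\gamma=Y$, we have

$$g_{\gamma,y}(s)=D^{-1}\exp\big(-\lambda\max\{(1-s)a_y,\,sb_y\}\big).$$

In (8), give equal weights to $t$ and $1-t$, and let $t\to0$. This yields $\mathcal E_{rf}\le-\kappa_D\lambda$.

For the parallel configuration, we find for every $s$ and every $\xi\in\Gamma_2$ a cell with $e^{\varphi_s}\ge e^{-\lambda}/D$. If the first quantizer is $Y$, use any $y$ with $1-1/a_y\le s\le1/b_y$; these intervals cover $[0,1]$. If it is $\mathbf 1_{\{B=0\}}$, consider the second quantizer on the branch $B\ne0$. When that quantizer is $Y$, use the cell $\{Y=1,B\ne0\}$. Otherwise some cell contains $\{B=*\}$, which has probability at least $e^{-\lambda}/D$ under both hypotheses. The first quantizer $\mathbf 1_{\{B=1\}}$ is handled symmetrically. ∎

### C. Neyman-Pearson Formulation

Fix $\alpha\in(0,1)$, and let $\beta_n^*$ be the infimum of $\mathbb P_1(Y_f=0)$ subject to $\mathbb P_0(Y_f=1)<\alpha$. Let $\mathcal L=\log(\mathbb P_0(\tau)/\mathbb P_1(\tau))$. A change of measure, as in [2, Lemma 2], shows that every such strategy satisfies

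$$\mathbb P_1(Y_f=0)\ge e^{-t}\big(1-\alpha-\mathbb P_0(\mathcal L>t)\big)\quad\text{for all }t. \tag{11}$$

**Theorem 5.** Suppose that $\mathrm{KL}(\mathbb P_0\|\mathbb P_1)<\infty$. Then, in each of the five architectures,

$$\lim_{n\to\infty}\frac1n\log\beta_n^*=-\Delta,\qquad \Delta=\sup_{\xi\in\Gamma_r}\mathrm{KL}\big(\mathbb P_0\circ\xi^{-1}\,\|\,\mathbb P_1\circ\xi^{-1}\big).$$

*Proof.* Stein's lemma gives achievability in the parallel configuration. For the converse, consider any polling strategy, and let $\Lambda=\log(d\mathbb P_0/d\mathbb P_1)$. For $\mathbb P_0(A)>0$, define

$$J_0(A)=\log\frac{\mathbb P_0(A)}{\mathbb P_1(A)},\qquad J_j(A)=\sup_{\delta\in\Gamma}\sum_z\mathbb P_0(\delta=z\mid A)\,J_{j-1}(A\cap\delta^{-1}(z)),$$

omitting null children. Then $J_r(\mathcal X)=\Delta$. The log-sum inequality gives

$$J_0(A)\le J_j(A)\le\mathbb E_0[\Lambda\mid A]. \tag{12}$$

Let $\mathcal F_t$ be generated by the first $t$ messages. Let $k_t$ be the sensor polled at step $t$, and let $G_t$ be its value of $J_{j_k}(A_k)$ just after that step. Its value just before the step is at least $\mathbb E_0[G_t\mid\mathcal F_{t-1}]$. Telescoping for each sensor gives

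$$\mathcal L\le n\Delta+M,\qquad M=\sum_{t=1}^{rn}\big(G_t-\mathbb E_0[G_t\mid\mathcal F_{t-1}]\big).$$

Fix $K>0$. By (12) and Jensen's inequality, $(G_t-K)^+\le\mathbb E_0[(\Lambda(X_{k_t})-K)^+\mid\mathcal F_t]$. Each sensor is polled $r$ times, so

$$\sum_t\mathbb E_0(G_t-K)^+\le rn\,\mathbb E_0(\Lambda-K)^+.$$

Also by (12), $(-G_t-K)^+\le e^{-K}\mathbb P_1(A)/\mathbb P_0(A)$, where $A$ is the new cell of sensor $k_t$. For a fixed sensor, this ratio is a nonnegative $\mathbb P_0$-supermartingale starting at $1$. Optional stopping at each of its $r$ messages gives

$$\sum_t\mathbb E_0(-G_t-K)^+\le rne^{-K}.$$

Split $G_t$ into its truncation to $[-K,K]$ and the remainder. The centered truncations are orthogonal, so

$$\mathbb E_0|M|\le K\sqrt{rn}+2rn\big(\mathbb E_0(\Lambda-K)^++e^{-K}\big).$$

Since $K$ is arbitrary, $\mathbb E_0|M|=o(n)$ uniformly over strategies. Hence $\mathbb P_0(\mathcal L>n(\Delta+\eta))\to0$ uniformly for every $\eta>0$, and (11) completes the proof. ∎

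**Example 2.** If the divergence is infinite, even sequential feedback with $r=1$ can help. Let $\alpha=1/2$, let $\mathbb P_0$ be uniform on $(0,1)$, and let $\mathbb P_1(X\le p)=pe^{1-1/p}$. Let $\Gamma=\{\mathbf 1_{\{X\le p\}}:0<p<1\}$. A message $1$ adds $1/p-1$ to $\mathcal L$, and a message $0$ adds a number in $[\log(1-p),0]$.

With feedback, fix $b\in(0,1)$, and let sensor $k$ use $p_k=1/(bn+k)$ until the first $1$ appears. Under $H_0$, no $1$ appears with probability $\prod_k(1-p_k)=b/(1+b)<1/2$. If the first $1$ comes from sensor $k$, the log-likelihood ratio is then $bn+k-O(1)$. The remaining sensors use $p=n^{-1/2}$. Each adds a term with mean $1-O(n^{-1/2})$ and variance $O(\sqrt n)$.

By Chebyshev's inequality, $\mathbb P_0(\mathcal L\ge(1+b-\eta)n)>1/2$ for every $\eta>0$ and all large $n$. The likelihood ratio test then gives $\beta_n^*\le e^{-(1+b-\eta)n}$. Hence the exponent with feedback is at most $-2$.

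Without feedback, for any thresholds $p_k$,

$$\mathcal L\le\sum_k\frac{\mathbf 1_{\{X_k\le p_k\}}}{p_k}=2n(T_1+T_2),$$

where $T_1$ and $T_2$ are the normalized contributions of the two halves of the network. They are independent, with means tending to $1/4$. Suppose that the exponent were at most $-2$. By (11) and tightness, subsequential weak limits would be independent nonnegative variables with means at most $1/4$ and $\mathbb P(T_1+T_2\ge1)\ge1/2$.

This forces equality in Markov's inequality, so both means equal $1/4$ and the sum is uniform on $\{0,1\}$. Each variable has an atom at $0$, so by independence each is $\{0,1\}$-valued. The sum then equals $2$ with probability $1/16$, a contradiction.

## V. Conclusion

Feedback can improve the Bayesian error exponent in binary decentralized detection, even when the fusion center forgets nothing. The gain requires returning to a sensor after hearing from others. We have

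$$2\mathcal E_p\le\mathcal E_{poll}\le\mathcal E_f\le\mathcal E_{sf}=\mathcal E_p,$$

with an exact formula for each exponent, and the last two inequalities can each be strict.

Three questions are left open. First, we do not know whether the additive $\log2$ in Theorem 4(ii) can be removed; without it, our bounds place the largest ratio between $\kappa_D$ and $\kappa_{D+1}$. Second, the extremal examples use a restricted quantizer set. When all quantizers are allowed and $r=D=2$, we know only that the largest ratio lies between $13/12$ and $\kappa_3$. Third, our results assume a finite message alphabet, whereas [2] also allows infinite ones.

## Appendix: Mathematical Preliminaries

Let $\mathcal C$ be the set of functions $c:(0,1)\to[0,\infty)$ such that

$$c(s)\ge c(t)\min\Big\{\frac st,\frac{1-s}{1-t}\Big\}\quad\text{for all }s,t. \tag{13}$$

**Proposition A.1.** A supremum of nonnegative concave functions on $(0,1)$ is either identically $+\infty$ or belongs to $\mathcal C$. Every $c\in\mathcal C$ extends continuously to $[0,1]$. For $s,t\in I_\epsilon$, it satisfies

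$$c(s)\ge\epsilon\,c(t),\qquad |c(s)-c(t)|\le\epsilon^{-1}|s-t|\sup_{I_\epsilon}c.$$

*Proof.* Nonnegative concave functions satisfy (13), which is preserved by suprema. It implies that the supremum is finite everywhere or nowhere. It also implies that $c(s)/(1-s)$ is nondecreasing and $c(s)/s$ is nonincreasing, which gives finite limits at $0$ and $1$. On $I_\epsilon$, the minimum in (13) is at least $\epsilon$ and at least $1-|s-t|/\epsilon$. ∎

A member of $\mathcal C$ is classically within a factor $2$ of its least concave majorant $\bar c$. The next result gives a better factor for finitely many functions at a common point.

**Proposition A.2.** Let $m\ge2$ and $\sigma\in(0,1)$. For any collection of at most $m$ functions $c\in\mathcal C$, there is an $s\in[0,1]$ such that $\kappa_m\,c(s)\ge\bar c(\sigma)$ for all of them.

*Proof.* Put $\theta=\pi/(m+1)$, $\rho=\sqrt{\sigma(1-\sigma)}$ and $\kappa=1+2\rho\cos\theta\le\kappa_m$. Discard functions that vanish identically, and scale the others so that $\bar c(\sigma)=\kappa$.

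We construct a measure $\nu$ on $[0,1]$, with positive density and total mass $m\theta$, such that $\nu\{c<1\}\le\theta$ for each function. This suffices. If the relatively open sets $\{c<1\}$ covered $[0,1]$, they would have to be $m$ disjoint nonempty sets, contradicting connectedness.

Let $\zeta=(\sigma+\rho e^{i\theta})/\kappa$. Direct calculation gives

$$1-\zeta=\frac{1-\sigma+\rho e^{-i\theta}}\kappa,\qquad \frac\zeta{1-\zeta}=\sqrt{\frac\sigma{1-\sigma}}\,e^{i\theta},\qquad \frac\sigma\zeta+\frac{1-\sigma}{1-\zeta}=\kappa. \tag{14}$$

For real $u$, let $\omega(u)=\arg(\zeta-u)\in(0,\pi)$, which is strictly increasing, and set $\nu[u,v]=\omega(v)-\omega(u)$. By (14),

$$\nu[0,1]=\pi-\theta=m\theta,\qquad \nu\Big[\frac\sigma\kappa,\,1-\frac{1-\sigma}\kappa\Big]=\pi-2\theta. \tag{15}$$

It remains to show that $\nu\{c\ge1\}\ge\pi-2\theta$. If $c(\sigma)=\kappa$, this follows from (13) and (15).

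Otherwise, there is an affine majorant $\ell(t)=(1-t)\ell_0+t\ell_1$ of $c$, with $\ell(\sigma)=\kappa$, that touches $c$ at points $a<\sigma<b$ of $[0,1]$. Both $\ell_0$ and $\ell_1$ are positive, since otherwise (13) would give $c(\sigma)\ge\ell(\sigma)$. For $t\in[0,1]$, put

$$u(t)=\frac t{\ell(t)},\qquad v(t)=1-\frac{1-t}{\ell(t)},\qquad \Theta(t)=\omega(v(t))-\omega(u(t)).$$

Both $u$ and $v$ are increasing. The possibly empty interval $C_t=[u(t),v(t)]$ lies in $[0,1]$ and has measure $\Theta(t)^+$. By (13), $c\ge1$ on $C_a\cup C_b$. If these two intervals meet, their union contains $C_\sigma$, and (15) finishes the proof. If they do not meet, we use two facts.

First, $\Theta(0)+\Theta(1)=\pi-2\theta$. Indeed, (14) and $\ell(\sigma)=\kappa$ give

$$\sigma\Big(\ell_1-\frac1\zeta\Big)=(1-\sigma)\Big(\frac1{1-\zeta}-\ell_0\Big).$$

Thus $(\zeta-1/\ell_1)/(\zeta-1+1/\ell_0)$ is a positive multiple of $\zeta/(1-\zeta)$. This means that $\omega(u(1))-\omega(v(0))=\theta$, and the claim follows from (15).

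Second, $\{t:\Theta(t)\ge\psi\}$ is an interval for every $\psi\in(0,\pi)$. Writing $\zeta=w+ih$, the condition $\Theta\ge\psi$ is equivalent to

$$v>u\quad\text{and}\quad h^2+(u-w)(v-w)\le h(v-u)\cot\psi.$$

Since $v=1-(1-\ell_1u)/\ell_0$ is an increasing affine function of $u$, these are a linear and a convex quadratic inequality in $u$. They therefore define an interval.

Combining the two facts with $\Theta(\sigma)=\pi-2\theta$ gives

$$\nu(C_a)+\nu(C_b)\ge\min\{\Theta(0)^+,\Theta(\sigma)\}+\min\{\Theta(\sigma),\Theta(1)^+\}\ge\pi-2\theta.\qquad∎$$
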